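\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{times,microtype,amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\setlist{topsep=0.4em,itemsep=0.2em,parsep=0pt}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Var}{\mathbf{Var}}
\newcommand{\eps}{\epsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\hD}{\widehat D}
\newcommand{\Index}{\textnormal{\textsc{Index}}}
\newcommand{\para}[1]{\par\vspace{2mm}\noindent{\bf #1.\ }}

\title{Which Similarity Functions Can Be Streamed?\\ A One-Pass Dichotomy for Density Moments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given a similarity function $f$ with values in $[0,1]$, the $p$-th density moment of a stream $x_1,\ldots,x_n$ is $M_p=\sum_i(\sum_jf(x_i,x_j))^p$. The case $p=-1$ is the diversity index. One-pass sublinear-space algorithms are known for a few particular functions, and Zhang asked which structural properties of $f$ make them possible. We answer this question for every $f$ and every real $p\ne0$. Space $o(n)$ suffices if and only if a combinatorial parameter, the \emph{exposure number}, is $o(n)$. For positive integers $p$, the same parameter decides whether space $n^{1-\Omega(1)}$ suffices.

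For $|p|\le1$, and for all $p\ge-1$ when $f$ is Boolean, the criterion amounts to excluding at most two explicit patterns. For Boolean $f$ this yields a gap: either every positive moment can be approximated in space $n^{1-\Omega(1)}$, or every nonzero moment needs space $\Omega(n)$. The exponents that admit sublinear space always form an interval. For Jaccard similarity, and for nonnegative cosine in unbounded dimension, that interval is exactly $(-1,2)$.
\end{abstract}

\section{Introduction}

Frequency moments~\cite{AMS99} summarize a stream by counting equal items. For documents, images and embeddings, one would rather count similar items. Liu and Zhang~\cite{LZ26} formalized this as follows. A \emph{similarity function} on a universe $X$ is a symmetric map $f:X\times X\to[0,1]$ with $f(x,x)=1$. For a finite multiset $P$ of items, the \emph{density} of $x$ and the $p$-th \emph{density moment} are
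$$
D_P(x):=\sum_{y\in P}f(x,y),\qquad M_p(P):=\sum_{x\in P}D_P(x)^p .
$$
If $f$ is equality, then $M_p$ is the frequency moment $F_{p+1}$. In general, the \emph{diversity index} $M_{-1}$ plays the role of the number of distinct elements, and $M_1$ that of the self-join size.

For a worst-case $f$, one pass requires $\Omega(n)$ bits, both for $M_{-1}$ and for all $p>0$~\cite{LZ26}. Zhang obtained sublinear space for cosine similarity in low dimension, using low rank~\cite{Zha26a}, and for the Gaussian kernel in fixed dimension, using spatial decay~\cite{Zha26b}. The first of these papers closes by asking for a general theory: \emph{which similarity functions admit one-pass sublinear-space algorithms?}

Familiar measures of simplicity do not give the answer. Declare two points of the plane similar if they are within distance one. We will see that the diversity index then needs linear space, whereas for the kernel $e^{-\mathrm{dist}(x,y)}$ on an arbitrary metric space it does not. Jaccard similarity is positive semidefinite, yet $M_2$ needs linear space while $M_{1.99}$ does not. This paper gives one criterion that covers all similarity functions and all exponents.

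\para{Our Results}
We measure space as the number of stored items plus the number of further bits (Section~\ref{sec:prelim}). Thus our upper bounds hold in words and our lower bounds hold in bits, as in~\cite{LZ26}. We call $M_p$ \emph{sublinear} for $f$ if, for every $\eps>0$, it can be $(1+\eps)$-approximated in one pass and space $o(n)$ on streams of length at most $n$.

An element $a\in P$ contributes its own term to $M_p(P)$, and it also contributes to the densities of other elements. Its \emph{direct} and \emph{indirect influence} are
$$
\pi_P(a):=\frac{D_P(a)^p}{M_p(P)},\qquad \omega_P(a):=\sum_{x\in P}\pi_P(x)\,\frac{f(a,x)}{D_P(x)} .
$$
Each sums to one over $a\in P$. Let $I_P(a):=\max\{\pi_P(a),\omega_P(a)\}$. A multiset $A$ is \emph{$(\tau,n)$-exposed} if each $a\in A$ has a \emph{witness}: a multiset $P_a\supseteq A$ with $|P_a|\le n$ and $I_{P_a}(a)\ge\tau$. In words, after $A$ has been read, any one of its elements may still turn out to matter. The \emph{exposure number} of $f$ is
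$$
\Lambda_p(n):=\sup\{\tau|A| : A\text{ is }(\tau,n)\text{-exposed}\}\in[1,n].
$$

\begin{theorem}[Theorems~\ref{thm:upper} and~\ref{thm:lower}]\label{thm:main}
Let $f$ be any similarity function and $p\neq0$ any real number. If $\Lambda_p(n)=o(n)$, then $M_p$ can be $(1+o(1))$-approximated in one pass and space $o(n)$. Otherwise there is an $\eps>0$ such that, for infinitely many $n$, every one-pass $(1+\eps)$-approximation needs space $\eps n$.
\end{theorem}

The criterion can be restated through forbidden patterns. Fix a \emph{strength} $\delta>0$ and an \emph{order} $m$. Call two items \emph{close} if their similarity is at least $\delta$, and \emph{far} if it is at most $1/m$. The items in a pattern need not be distinct, and pairs that are not mentioned are unconstrained.
\begin{itemize}
\item A \emph{star system} has centers $a_i$ and leaves $y_{ij}$, for $i,j\in[m]$. The leaf $y_{ij}$ is close to $a_i$, far from the other centers, and far from $y_{ij'}$ for $j'\ne j$.
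\item A \emph{star forest} is a star system whose centers are pairwise far.
\item A \emph{shielded matching} has items $a_i,y_i,\ell_i,r_i$, for $i\in[m]$. The item $y_i$ is close to $a_i$ and far from $\ell_i$, $r_i$ and all $a_j$ with $j\ne i$. The shield $\ell_i$ is close to all $a_j$ with $j<i$, and the shield $r_i$ is close to all $a_j$ with $j>i$.
\item An \emph{outlier system} has a multiset $A$ with $|A|\ge m$ and, for each $a\in A$, a multiset $P_a\supseteq A$ and an element $y_a\in P_a$ close to $a$. It requires $|P_a|\le|A|/\delta$, $M_{-1}(P_a)\le1/\delta$ and $D_{P_a}(y_a)\le1/\delta$.
\end{itemize}
We say that $f$ \emph{contains} a pattern if, for some fixed strength, the pattern occurs with every order. Otherwise $f$ \emph{excludes} it.

\begin{theorem}[Section~\ref{sec:patterns}]\label{thm:patterns}
Let $f$ be any similarity function.
\begin{enumerate}[label=(\alph*)]
\item For $0<p\le1$, $M_p$ is sublinear if and only if $f$ excludes star forests.
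\item For $-1<p<0$, $M_p$ is sublinear if and only if $f$ excludes star systems.
\item $M_{-1}$ is sublinear if and only if $f$ excludes star systems and outlier systems. For Boolean $f$, outlier systems may be replaced here by shielded matchings.
\item The set of all $p$ for which $M_p$ is sublinear is an interval containing $0$.
\end{enumerate}
\end{theorem}

Table~\ref{tab:examples} lists some of these intervals. We next determine when a polynomial factor can be saved.

\begin{theorem}[Theorems~\ref{thm:integer},~\ref{thm:lower} and~\ref{thm:gap}]\label{thm:poly}
For every $f$ and every integer $p\ge1$, $M_p$ has a one-pass constant-factor approximation in space $n^{1-\Omega(1)}$ if and only if $\Lambda_p(n)\le n^{1-\Omega(1)}$. For Boolean $f$, exactly one of the following holds.
\begin{enumerate}[label=(\roman*)]
\item $f$ excludes star forests, and for every real $p>0$, $M_p$ can be $(1+n^{-\Omega(1)})$-approximated in one pass and space $n^{1-\Omega(1)}$.
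\item $f$ contains star forests, and for every real $p\ne0$ and some $\eps>0$, every one-pass $(1+\eps)$-approximation to $M_p$ needs space $\Omega(n)$.
\end{enumerate}
\end{theorem}

Two further results mark the limits of these statements. First, the saving in Theorem~\ref{thm:main} cannot be made polynomial in general. For nonnegative cosine in unbounded dimension and $-1<p<0$, the exposure number is $n^{1-\Omega(1)}$, but the space complexity is $n/\log^{\Theta(1)}n$ (Theorem~\ref{thm:log}). Second, for $p>1$, polylogarithmic space is possible exactly when the maximum of $|P|^2/M_1(P)$ is polylogarithmic (Theorem~\ref{thm:kappa}). Thus a bound of the kind supplied by the diversity--rank principle of~\cite{Zha26a} is also necessary.

Our results concern space only. The general algorithms know $f$ and are not claimed to be fast.

\begin{table}[t]
\centering\small
\renewcommand{\arraystretch}{1.2}
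\begin{tabular}{|l|l|}
\hline
Similarity function & Exponents with $M_p$ sublinear\\
\hline
Any positive semidefinite similarity function & at least $(-1,2)$\\
Jaccard; nonnegative cosine in unbounded dimension & exactly $(-1,2)$\\
$\phi(\mathrm{dist}(x,y))$ on any metric space, with $\phi>0$ decreasing to $0$ & at least $[-1,1]$\\
$\1\{\|x-y\|_2\le1\}$ on $\R^d$, for fixed $d\ge2$ & exactly $(-1,\infty)$\\
$\1\{\cos(x,y)\ge\theta\}$ in unbounded dimension, $0<\theta<1$ & only $p=0$\\
\hline
\end{tabular}
\caption{Consequences of the characterization (Corollary~\ref{cor:examples}).}
\label{tab:examples}
\end{table}

\subsection{Related Work}

\noindent{\bf Similarity-Aware Statistics.\ }
The closest works are~\cite{LZ26,Zha26a,Zha26b}. For every $f$, space $n^{1-\Omega(1)}$ suffices with two passes when $p>0$, and with three passes when $p=-1$~\cite{LZ26}. For $p=-1$, two passes do not suffice in the worst case~\cite{Zha26c}. For their specific functions,~\cite{Zha26a,Zha26b} give much sharper bounds than our general theorems do. Streams of vertices with implicitly defined edges have also been studied for independent sets in geometric graphs~\cite{CDK19}.

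\para{Streaming Characterizations}
The zero-one laws of~\cite{BO10,BCWY16} keep equality as the similarity and vary the function applied to the frequencies. Here the similarity varies. Sharma and Velusamy~\cite{SV26} characterize streaming satisfiability of constraint problems by non-redundancy, pairing a greedy algorithm with a reduction from \Index; see also~\cite{BPSV26}. Our filter and our use of witnesses follow the same scheme. The exposure number is also related to total sensitivity~\cite{LS10}. The new difficulties are that discarded elements must still be accounted for, and that the objective is not a sum of separate costs of the elements.

\para{Estimation from Samples}
For integer $p$ we use a Horvitz--Thompson estimator on sampled vertices, as in motif counting~\cite{KW18}. For other $p$ we use a plug-in estimate on large densities and a polynomial approximation on small ones, an idea from the estimation of distribution functionals~\cite{JVHW15,WY16}. Classifying densities by a separate sample also appears in~\cite{LZ26}.

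\section{Technical Overview}

\noindent{\bf Upper Bounds.\ }
A deterministic filter discards an element only when no completion of the stream can make it influential. What it retains is exposed, and hence small. All other elements are sampled uniformly. The obstacle is that a sample of rate $o(1)$ usually misses every neighbor of an element of small density. For such elements we replace $D^p$ by a polynomial in $D$, which has an unbiased estimator. This estimator is very noisy for a single element. However, the effect of one sampling decision on the whole sum is controlled by the influence of the element concerned, and the filter has made that influence small.

\para{Lower Bounds}
Alice encodes bits by inserting or omitting elements of an exposed multiset, and Bob appends a witness. For $p>0$ the direct and indirect effects have the same sign. For $p<0$ they have opposite signs and can cancel exactly: under equality, inserting a duplicate does not change $M_{-1}$. Bob therefore first deletes the elements of small density from his witness, repeatedly, until none is left. This suppresses the indirect effect. We show that the cascade of deletions increases $M_p$ by only a constant factor, so the direct effect remains visible.

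\para{Patterns and the Gap}
Random sub-configurations of a large exposed multiset give the patterns. For Boolean $f$ without star forests, the neighborhoods that matter have no large independent set. We prove an identity that expresses any function of a neighborhood's size as a sum over its independent subsets, where each term depends only on neighbors that arrive later. It replaces the polynomial approximation and gives a polynomial saving.

\section{Preliminaries}\label{sec:prelim}

\noindent{\bf Computation Model and Problem Setup.\ }
An algorithm knows $f$, $p$ and $n$, and reads at most $n$ items once. Its memory consists of a bit string and a multiset of items that have appeared in the stream. Its \emph{space} is the number of bits plus the number of items. Computation between arrivals is unrestricted. It must succeed with probability $2/3$. A \emph{word} is one item or $O(\log n)$ bits.

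\para{Conventions}
Copies of an item are distinct \emph{elements} of a multiset, and $P+T$ adds multiplicities. A $(1+\eps)$-approximation to $M$ lies in $[(1-\eps)M,(1+\eps)M]$, and a factor-$\Gamma$ approximation lies in $[M/\Gamma,\Gamma M]$. Hidden constants may depend on $p$. We write $\lambda:=\Lambda_p(n)/n$, and $\pi_P(T)$, $\omega_P(T)$ for sums over $T$. For Boolean $f$, two elements are \emph{adjacent}, or \emph{neighbors}, if their similarity is one. In particular, each element is its own neighbor. Standard analytic tools are stated in Appendix~\ref{app:tools}.

\para{Communication Complexity}
In \Index$_m$, Alice holds $m$ bits and sends one message, from which Bob must recover a bit of his choice with probability $2/3$. This takes $\Omega(m)$ bits~\cite{KN97}.

\begin{lemma}\label{lem:index}
Suppose that Alice's part of the stream uses items from a fixed list of $m$ items. Then a memory state of space at most $s$ can be encoded in $O(s)+\log_2\binom{m+s}{s}$ bits. If this state lets Bob solve \Index$_m$, then $s=\Omega(m)$.
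\end{lemma}
\begin{proof}
There are at most $\binom{m+s}{s}$ possible stored multisets. For $s\le cm$ with $c$ small, the encoding has $O(c\log(1/c)m)$ bits.
\end{proof}

\para{Roadmap}
Section~\ref{sec:basic} contains three basic lemmas. Sections~\ref{sec:upper} and~\ref{sec:lower} prove Theorem~\ref{thm:main}. Section~\ref{sec:patterns} derives the patterns, Section~\ref{sec:gap} proves the Boolean gap, and Section~\ref{sec:examples} treats examples and the two limiting results.

\section{Basic Lemmas}\label{sec:basic}

\begin{lemma}[Filter]\label{lem:filter}
Consider any property that an element may have in a multiset. Let $h$ be the largest size of a multiset $A$ such that each $a\in A$ has the property in some $P_a\supseteq A$ with $|P_a|\le n$. A deterministic one-pass algorithm that stores at most $h+1$ items finds $H\subseteq P$, with $|H|\le h$, containing every element that has the property in the stream $P$.
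\end{lemma}
\begin{proof}
Add each arriving element to $H$. While some $a\in H$ has the property in no multiset of size at most $n$ that contains $H$, delete the earliest such $a$. Afterwards $|H|\le h$. Since $H\subseteq P$ at all times, an element with the property in $P$ is never deleted.
\end{proof}

For the property $I_P(a)\ge\tau$ we have $h\le\Lambda_p(n)/\tau$. We call this the \emph{$\tau$-filter}.

Alongside a filter we use \emph{weightings of rate $\rho$}. Each arriving element is independently marked with probability $\rho$, and stored if marked. At the end, set $w_a=1$ for $a\in H$. For $a\notin H$, set $w_a=1/\rho$ if $a$ is marked and $w_a=0$ otherwise. Since $H$ does not depend on the marks, the weights are independent with mean one, and every element of nonzero weight is in memory. We abort if more than $100\rho n$ elements are marked, which has probability at most $0.01$. Membership in $H$ and the marks take $O(1)$ bits per stored element. These bits are listed in a fixed order of $X$, with ties in order of arrival.

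\begin{lemma}[Selection]\label{lem:select}
Let $g:A\times A\to[0,\infty)$ satisfy $\sum_bg(a,b)\le G$ for all $a$, and let $0<\theta\le G$. There is $A'\subseteq A$ with $|A'|\ge\theta|A|/(4G)$ and $\sum_{b\in A'-a}g(a,b)\le\theta$ for all $a\in A'$.
\end{lemma}
\begin{proof}
Keep each element with probability $\theta/(2G)$, and then discard the violators. By Markov's inequality, a kept element is discarded with probability at most $1/2$.
\end{proof}

In the next lemma, superscripts indicate the exponent.

\begin{lemma}\label{lem:infl}
Let $a\in P$.
\begin{enumerate}[label=(\alph*)]
\item If $p'/p\ge1$, then $\pi^{(p')}_P(a)\ge\pi^{(p)}_P(a)^{p'/p}$.
\item If $p\ge1$, then $I_P(a)\le\pi_P(a)^{1/p}$.
\item If $\omega_P(a)\ge\tau$, then $L:=\{x\in P:f(a,x)\ge\tau D_P(x)/2\}$ has $|L|\ge(\tau/2)^{1+\max\{p,0\}}M_p(P)$. Each $x\in L$ has $f(a,x)\ge\tau/2$ and $D_P(x)\le2/\tau$.
\end{enumerate}
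\end{lemma}
\begin{proof}
Part (a) follows from $M_{p'}\le M_p^{p'/p}$. For (b), H\"older's inequality gives $\sum_xf(a,x)D_P(x)^{p-1}\le D_P(a)M_p^{1-1/p}$. For (c), we have $\omega_P(a)\le\tau/2+\pi_P(L)$, so $\pi_P(L)\ge\tau/2$. The claims now follow from $f\le1\le D_P(x)$.
\end{proof}

\section{Upper Bounds}\label{sec:upper}

In this section $P$ is the stream, $D_x:=D_P(x)$ and $M:=M_p(P)$.

\subsection{Integer Moments}

\begin{theorem}\label{thm:integer}
For every integer $p\ge1$ and every $\eps\in(0,1)$, $M_p$ can be $(1+\eps)$-approximated in one pass and space $O\big((\lambda/\eps^2)^{1/(p+2)}n\big)$.
\end{theorem}
\begin{proof}
Let $\rho:=(\lambda/\eps^2)^{1/(p+2)}$. We may assume $\rho<1$. Run the $\tau$-filter with $\tau:=\eps^2\rho^{p+1}/(100(p+1)^2)$ and a weighting of rate $\rho$. The space is $O(\lambda n/\tau+\rho n)=O(\rho n)$.

Give a tuple $(x,y_1,\ldots,y_p)\in P^{p+1}$ the mass $\prod_jf(x,y_j)$. The total mass is $M$. Multiply each mass by the product of the weights of the \emph{distinct} elements of the tuple, and output the sum $Z$. Then $\E Z=M$. The weight products of two tuples are independent unless the tuples share an element outside $H$, and their covariance is always at most $\rho^{-(p+1)}$.

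Let $T_a$ be the mass of the tuples containing $a$. Then $T_a\le(\pi_P(a)+p\,\omega_P(a))M$. Hence $\sum_aT_a\le(p+1)M$, and $T_a\le(p+1)\tau M$ for $a\notin H$. Therefore
$$
\Var Z\le\rho^{-(p+1)}\sum_{a\notin H}T_a^2\le\eps^2M^2/100,
$$
and Chebyshev's inequality finishes the proof.
\end{proof}

\subsection{Real Moments}

\begin{theorem}\label{thm:upper}
For every real $p\neq0$, a one-pass algorithm estimates $M_p$ with relative error $O(\log^{-1/4}(2/\lambda))$ in space $O(n\log^{-1/4}(2/\lambda))$.
\end{theorem}

Set
$$
L:=\tfrac14\ln(1/\lambda),\qquad\rho:=L^{-1/4},\qquad k:=\lceil L^{2/3}\rceil,\qquad\tau:=e^{-3L}.
$$
We assume that $L$ is large in terms of $p$, since otherwise we may store the stream.

\begin{lemma}\label{lem:poly}
There is a polynomial $Q(t)=\sum_{j\le k}q_jt^j$ with $\sum_j|q_j|\le6^k$ and $|Q(t)-t^p|\le\rho t^p$ on $[1,L]$.
\end{lemma}
\begin{proof}
Put $u=(2t-L-1)/(L-1)$ and $r=1+L^{-1/2}$. The Bernstein ellipse of parameter $r$ has major semi-axis at most $1+1/(2L)$. For $u$ inside it, $\mathrm{Re}\,t\ge3/4$ and $|t|\le2L$. So $t^p$ is analytic there and bounded by $(2L)^{|p|}$, and its $j$-th Chebyshev coefficient is at most $2(2L)^{|p|}r^{-j}$ in absolute value. Truncating at degree $k$ gives error at most $2(2L)^{|p|}\sqrt L\,e^{-L^{1/6}/2}\le\rho L^{-|p|}$.

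As a polynomial in $t$, $u$ has coefficient $\ell_1$-norm at most $2$. The recurrence $T_{j+1}=2uT_j-T_{j-1}$ bounds that norm by $5^j$ for $T_j(u)$. Thus $\sum_j|q_j|\le2(2L)^{|p|}5^{k+1}\le6^k$.
\end{proof}

\para{Algorithm and Analysis}
Run the $\tau$-filter and three independent weightings $w^0,w^1,w^2$ of rate $\rho$. The space is $O(\lambda^{1/4}n+\rho n)=O(\rho n)$. Let $\psi$ equal $1$ on $[0,L/4]$, equal $0$ on $[L/2,\infty)$, and be linear in between. For $x\in P$ define
\begin{gather*}
\hD_x:=\sum_{y\in P}w^1_yf(x,y),\qquad
U_x:=\sum_{j\le k}q_j\sum_{y_1,\ldots,y_j\in P}\ \prod_{i\le j}f(x,y_i)\prod_{y\in\{y_1,\ldots,y_j\}}w^2_y,\\
Y_x:=\psi(\hD_x)\,U_x+(1-\psi(\hD_x))\,\hD_x^{\,p},
\end{gather*}
where the last term is zero if $\hD_x\le L/4$. The output is $Z:=\sum_xw^0_xY_x$, which depends only on stored elements.

Note that $\E U_x=Q(D_x)$ and that $U_x$ is independent of $\hD_x$. Also, $\rho\hD_x$ is a sum of independent $[0,1]$-valued variables with total mean $\rho D_x$, and $\hD_x\le D_x/\rho$ always. In particular, $\hD_x<D_x/2$ has probability at most $e^{-\rho D_x/8}$. Let $G(D):=(6D/\rho)^{2k}$. Since $k\ln L=o(\rho L)$,
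\begin{equation}\label{eq:G}
G(D)\le e^L\quad\text{for }1\le D\le L,\qquad 2G(D)^2e^{-\rho D/8}\le\rho\quad\text{for }D>L.
\end{equation}

\begin{lemma}\label{lem:bias}
For every $x\in P$, $|\E Y_x-D_x^p|=O(\rho D_x^p)$.
\end{lemma}
\begin{proof}
Drop the subscript $x$. By independence,
$$
\E Y-D^p=\E[\psi(\hD)]\,(Q(D)-D^p)+\E\big[(1-\psi(\hD))(\hD^p-D^p)\big].
$$
If $D\le L$, the first term is at most $\rho D^p$ in absolute value by Lemma~\ref{lem:poly}. If $D>L$, then $\psi(\hD)\ne0$ forces $\hD<D/2$. As $|Q(D)-D^p|\le G(D)D^p$, the same bound follows from~\eqref{eq:G}.

In the second term only $\hD\ge L/4$ matters, and then $|\hD^p/D^p-1|\le(D/\rho)^{|p|}$. If $D\le L/32$, this event has probability at most $2^{-\rho L/4}$. If $D>L/32$, then $\hD^p=(1\pm O(\rho))D^p$ except with probability $2e^{-\rho^3D/3}$, and $\rho^3D\ge L^{1/4}/32$. In both cases the exceptional probability times $(D/\rho)^{|p|}$ is at most $\rho$.
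\end{proof}

\begin{lemma}\label{lem:lip}
Let $Y_x'$ be the value of $Y_x$ after one of the weights $w^1_a$, $w^2_a$ is resampled. Then, in $L_2$-norm,
$$
\|Y_x\|_2\le e^LD_x^p,\qquad\|Y_x-Y_x'\|_2\le e^Lf(a,x)D_x^{p-1}.
$$
\end{lemma}
\begin{proof}
Drop the subscript $x$ and put $c:=f(a,x)$. We first give bounds that hold for all outcomes. We have $|U|\le(6D/\rho)^k$. Resampling changes $U$ by at most $ck(6D/\rho)^k$, and $\hD$ by at most $c/\rho$. The function $\psi$ is $1$-Lipschitz. On $[0,D/\rho]$, the function $(1-\psi(t))t^p$ is bounded by $(D/\rho)^{|p|}$ and is $(1+|p|)(D/\rho)^{|p|}$-Lipschitz. Hence
$$
|Y|\le G(D)D^p,\qquad|Y-Y'|\le G(D)\,cD^{p-1}.
$$
By~\eqref{eq:G}, this proves the lemma for $D\le L$.

Let $D>L$. Except with probability $2e^{-\rho D/8}$, the estimate $\hD$ lies in $[D/2,D/\rho]$ both before and after resampling. In that case $Y=\hD^p$, and likewise for $Y'$, so the two displayed bounds hold with $(1+|p|)\rho^{-|p|-2}$ in place of $G(D)$. By~\eqref{eq:G}, the exceptional event adds at most $1$ to this factor in $L_2$-norm.
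\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
By Lemma~\ref{lem:bias}, $\E Z=(1\pm O(\rho))M$. By Lemma~\ref{lem:lip}, resampling $w^0_a$ changes $Z$ by at most $\rho^{-1}e^L\pi_P(a)M$ in $L_2$-norm. By the same lemma and the triangle inequality, resampling $w^1_a$ or $w^2_a$ changes $Z$ by at most
$$
\rho^{-1}e^L\sum_xf(a,x)D_x^{p-1}=\rho^{-1}e^L\omega_P(a)M.
$$
Only the weights of elements outside $H$ are random, and these elements have $I_P(a)<\tau$. The Efron--Stein inequality gives
$$
\Var Z\le\tfrac12\rho^{-2}e^{2L}M^2\sum_{a\notin H}\big(\pi_P(a)^2+2\omega_P(a)^2\big)\le\tfrac32\rho^{-2}e^{-L}M^2\le\rho^2M^2/100.
$$
The theorem follows from Chebyshev's inequality.
\end{proof}

\section{Lower Bounds}\label{sec:lower}

\begin{theorem}\label{thm:lower}
Consider one-pass algorithms for $M_p$ on streams of length at most $2n$.
\begin{enumerate}[label=(\alph*)]
\item For $p>0$ and any constant $\Gamma>1$, a factor-$\Gamma$ approximation needs space $\Omega_\Gamma\big(\lambda^{(p+1)\max\{1,1/p\}}n\big)$.
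\item For $p<0$ there is $c_p>0$ such that a $(1+c_p\lambda)$-approximation needs space $\Omega(\lambda^{1+|p|}n)$.
\end{enumerate}
\end{theorem}

Fix a $(\tau,n)$-exposed multiset $A$ with $\tau|A|\ge\lambda n/2$ and witnesses $P_a$. Note that $\tau\ge\lambda/2$. In both parts we choose $A'\subseteq A$ and index Alice's bits by $A'$. When Bob asks for the bit of $a$, we write $P:=P_a$ and $M:=M_p(P)$, and we let $T\subseteq A'-a$ consist of the other elements whose bit is one. For $S\subseteq P$ and $x\in P$, put $u_x(S):=D_S(x)/D_P(x)\in[0,1]$. Then
\begin{equation}\label{eq:u}
\sum_{x\in P}\pi_P(x)\,u_x(S)=\omega_P(S).
\end{equation}

\subsection{Positive Exponents}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(a)]
Let $R:=\lceil(3\Gamma^2/\tau)^{\max\{1,1/p\}}\rceil$ and
$$
g(a,b):=R(1+R)^p\big(\pi_{P_a}(b)+p\,\omega_{P_a}(b)\big).
$$
The row sums of $g$ are at most $G:=(p+1)R(1+R)^p$. We may assume $|A|\ge4G$, since otherwise the claimed bound is $O(1)$. Lemma~\ref{lem:select} with $\theta=1$ gives $A'$, which we shrink to size $\lceil|A|/(4G)\rceil$.

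Alice inserts $R$ copies of each element whose bit is one, which is at most $n$ items in all. Bob appends $P$. For $u\in[0,1]$ we have $(1+Ru)^p\le1+pR(1+R)^pu$. If the queried bit is zero, then by~\eqref{eq:u},
$$
\frac{M_p(P+R\cdot T)}{M}=\sum_{x\in P}\pi_P(x)(1+Ru_x(T))^p+R\sum_{b\in T}\pi_P(b)(1+Ru_b(T))^p\le1+\sum_{b\in T}g(a,b)\le2.
$$
Suppose the bit is one. Since $M_p$ is monotone under insertions and $(1+Ru)^p\ge R^{\min\{p,1\}}u$, the moment is at least
$$
M_p(P+R\cdot a)\ge\max\{R\,\pi_P(a),\,R^{\min\{p,1\}}\omega_P(a)\}\,M\ge3\Gamma^2M.
$$
So Bob recovers the bit. By Lemma~\ref{lem:index}, the space is $\Omega(|A|/R^{p+1})$, as claimed.
\end{proof}

\subsection{Negative Exponents}

Let $q:=-p>0$. For $K\ge1$, the \emph{$K$-core} of $P$ is what remains after repeatedly deleting an element whose density in the current multiset is less than $K$. It may be empty.

\begin{lemma}\label{lem:core}
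Let $B$ be the $K$-core of $P$, and let $W:=P-B$. Then $|W|\le(2K)^qM_p(P)$ and $M_p(B)\le2^{q+1}M_p(P)$.
\end{lemma}
\begin{proof}
In the sum $\sum_{x\in W}\sum_{y\in P}f(x,y)$, charge each term to whichever of $x,y$ is deleted first. Each element of $W$ is charged at most $2K$. So the mean of $D_P$ over $W$ is at most $2K$, and convexity gives $M_p(P)\ge|W|(2K)^{-q}$.

Every $x\in B$ has $D_B(x)\ge K$, and $\sum_{x\in B}D_W(x)=\sum_{y\in W}D_B(y)\le K|W|$. Hence at most $|W|$ elements of $B$ have $D_W(x)>D_B(x)$. They contribute at most $|W|K^{-q}\le2^qM_p(P)$ to $M_p(B)$. The others have $D_B(x)\ge D_P(x)/2$, so they also contribute at most $2^qM_p(P)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(b)]
Set $\sigma:=(1-2^{-q})\tau/2$, $\theta:=2^{-q}\sigma/4$ and $K:=q2^{q+1}/\theta\geq1$. Call $a\in A$ \emph{direct} if $\pi_{P_a}(a)\ge\sigma$, and \emph{indirect} otherwise. An indirect $a$ has $\omega_{P_a}(a)\ge\tau$.

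For indirect $a$, define $g(a,b):=\pi_P(b)+q\,\omega_P(b)$. This row sums to at most $1+q$. For direct $a$, let $B$ be the $K$-core of $P$, and define
$$
J(b):=\sum_{x\in B}f(b,x)D_B(x)^{p-1},\qquad g(a,b):=\frac{(1+D_B(b))^p+qJ(b)}{M}.
$$
The numerators with $b\in B$ sum to at most $(1+q)M_p(B)$. Each $b\in P-B$ has $J(b)\le D_B(b)/K\le1$, so its numerator is at most $1+q$. By Lemma~\ref{lem:core}, this row sums to $O(\tau^{-q})$.

Lemma~\ref{lem:select} now gives $A'$ of size $\Omega(\tau^{1+q}|A|)=\Omega(\lambda^{1+q}n)$ for which $\sum_{b\in T}g(a,b)\le\theta$ always holds. Alice inserts one copy of each element whose bit is one.

\emph{Indirect queries.} Bob appends $P$. For $u\in[0,1]$ we have $(1-2^{-q})u\le1-(1+u)^p\le qu$. So by~\eqref{eq:u}, every $S\subseteq P$ satisfies
$$
-q\,\omega_P(S)\le\frac{M_p(P+S)}{M}-1\le\pi_P(S)-(1-2^{-q})\,\omega_P(S).
$$
If the bit is zero, take $S=T$: the moment is at least $(1-\theta)M\ge(1-\sigma/4)M$. If the bit is one, take $S=T+a$: the moment is at most $(1+\theta+\sigma-2\sigma)M\le(1-3\sigma/4)M$.

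\emph{Direct queries.} Bob appends $B$. If the bit is zero, then
$$
M_p(B+T)\le M_p(B)+\sum_{b\in T}(1+D_B(b))^p\le M_p(B)+\theta M.
$$
If the bit is one, Alice's copy of $a$ has density at most $2D_P(a)$, so it contributes at least $2^{-q}\sigma M=4\theta M$. Moreover, $qJ(a)\le qM_p(B)/K\le\theta M$. By convexity of $t^p$,
$$
M_p(B+T+a)\ge M_p(B)-q\sum_{b\in T+a}J(b)+4\theta M\ge M_p(B)+2\theta M.
$$

Since $M_p(B)\le2^{q+1}M$, for both kinds of query the two cases are separated by a factor $1+\Omega(\tau)$, at thresholds known to Bob. Lemma~\ref{lem:index} completes the proof.
\end{proof}

Theorems~\ref{thm:upper} and~\ref{thm:lower} prove Theorem~\ref{thm:main}. Theorems~\ref{thm:integer} and~\ref{thm:lower}(a) prove the first assertion of Theorem~\ref{thm:poly}.

\section{Forbidden Patterns}\label{sec:patterns}

\subsection{From Patterns to Exposure}

\begin{lemma}\label{lem:hard}
If $f$ contains star systems, then $\Lambda_p(n)=\Omega(n)$ for all $p<0$. If $f$ contains star forests, the same holds for all $p\neq0$. If $f$ contains shielded matchings, then it contains outlier systems. If it contains outlier systems, then $\Lambda_{-1}(n)\ne o(n)$.
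\end{lemma}
\begin{proof}
Take a star system of order $m=\lfloor n/2\rfloor$. Let $A$ consist of the centers, and let $P_i$ consist of $A$ and the leaves of $a_i$. Each leaf has density at most $4$ in $P_i$. For $p\le1$ this gives $\omega_{P_i}(a_i)\ge\delta4^{p-1}m/M_p(P_i)$. For $p<0$ we have $M_p(P_i)\le2m$, so the influence is $\Omega(1)$.

In a star forest, the other centers have density at most $3$, so $M_p(P_i)\le D_{P_i}(a_i)^p+2m4^p$. For $0<p\le1$ this is $O(m)$, and again $\omega_{P_i}(a_i)=\Omega(1)$. For $p>1$, the bound $D_{P_i}(a_i)\ge\delta m$ gives $\pi_{P_i}(a_i)=\Omega(1)$.

Given a shielded matching, let $A:=\{a_1,\ldots,a_m\}$ and $P_i:=A+y_i+m\cdot\ell_i+m\cdot r_i$. Then $y_i$ has density at most $5$, each shield has density at least $m$, and each $a_j$ with $j\ne i$ has density at least $\delta m$. So $M_{-1}(P_i)\le4+1/\delta$, and we have an outlier system of strength $\delta/5$. Finally, in an outlier system of strength $\delta$, the term of $y_a$ alone gives $\omega_{P_a}(a)\ge\delta^4$, while $|P_a|\le|A|/\delta$.
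\end{proof}

\subsection{From Exposure to Patterns}

\begin{lemma}\label{lem:extract}
Let $K\ge1$ and $N\ge20m^4K$. Suppose that $|A|\ge N$ and that each $a\in A$ has multisets $P_a\supseteq A$ and $L_a\subseteq P_a$ with $|L_a|\ge N$. Suppose that all elements of $L_a$ are close to $a$ and have density at most $K$ in $P_a$. Draw centers $a_1,\ldots,a_m$ from $A$, and then $m$ leaves from each $L_{a_i}$, uniformly and independently. The result is a star system of order $m$ with probability at least $0.9$.
\end{lemma}
\begin{proof}
At most $2m^3$ pairs are required to be far. Each contains a leaf, and given that leaf and its center, the pair has expected similarity at most $K/N$. Apply Markov's inequality and a union bound.
\end{proof}

\begin{lemma}\label{lem:shield}
If a Boolean $f$ excludes star systems and shielded matchings, then it excludes outlier systems.
\end{lemma}
\begin{proof}
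Choose $t\ge2$ such that neither of the first two patterns occurs with order $t$. Suppose that there is an outlier system of fixed strength $1/K$ with $N:=|A|$ arbitrarily large.

First, $A$ has no clique of size $8K(t+1)$. Otherwise, apply Lemma~\ref{lem:select} to the clique with $g(a,b)=f(y_a,b)$ and $\theta=1/2$. This gives $t+1$ adjacent elements such that each $y_a$ is adjacent to none of them except $a$. Using the last one as every shield gives a shielded matching of order $t$. By Ramsey's theorem, there is therefore an $r$, independent of $N$, such that any $r$ elements of $A$ include $t$ pairwise nonadjacent ones.

Fix $a\in A$. For $Z\subseteq P_a$, let $U(Z)$ consist of the elements of $A$ with no neighbor in $Z$. Among all $Z$ consisting of non-neighbors of $y_a$, choose $Z_a$ to minimize $r|Z|+|U(Z)|$, and put $U_a:=U(Z_a)$. By minimality, each $z\in Z_a$ has at least $r$ neighbors in $A$ that are adjacent to no other member of $Z_a$. Hence $|Z_a|<t$, since otherwise there is a star system of order $t$ with centers in $Z_a$.

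Also by minimality, each non-neighbor of $y_a$ in $P_a$ has at most $r$ neighbors in $U_a$. As $y_a$ has at most $K$ neighbors in $P_a$, Cauchy--Schwarz gives
$$
|U_a|^2\le M_{-1}(P_a)\sum_{b\in U_a}D_{P_a}(b)\le K(rKN+KN).
$$
Apply Lemma~\ref{lem:select} with $g(a,b)=\1\{b\in U_a\}+f(y_a,b)$ and $\theta=1/2$. We get $\Omega(\sqrt N)$ elements $a_1,a_2,\ldots$ such that, for $j\ne i$, the element $a_j$ has a neighbor in $Z_{a_i}$ and is not adjacent to $y_{a_i}$.

Write each $Z_{a_i}$ as a list of length $t$, with repetitions. Color each pair $i<j$ by some $(u,v)\in[t]^2$ such that the $u$-th entry of $Z_{a_i}$ is adjacent to $a_j$ and the $v$-th entry of $Z_{a_j}$ is adjacent to $a_i$. For large $N$, Ramsey's theorem gives $t$ indices whose pairs all have one color $(u,v)$. Taking the $u$-th entries as the shields $r_i$ and the $v$-th entries as the shields $\ell_i$ gives a shielded matching of order $t$, a contradiction.
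\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:patterns}]
By Theorem~\ref{thm:main} and Lemma~\ref{lem:hard}, each listed pattern prevents sublinear space. Conversely, suppose that $M_p$ is not sublinear. Then for a constant $\tau>0$ and arbitrarily large $n$, there is a $(\tau,n)$-exposed $A$ with $|A|\ge\tau n$.

For (a)--(c) we may assume that $\omega_{P_a}(a)\ge\tau$ for every $a\in A$. Indeed, for $0<|p|<1$ we have $\pi_P(a)\le|P|^{|p|-1}=o(1)$. For $p=1$ the two influences coincide. For $p=-1$ we have $M_{-1}\ge1$, so $\pi_P(a)\ge\tau$ implies $D_P(a)\le1/\tau$ and $\omega_P(a)\ge\pi_P(a)/D_P(a)\ge\tau^2$; we then replace $\tau$ by $\tau^2$. Let $L_a\subseteq P_a$ be given by Lemma~\ref{lem:infl}(c), so that $|L_a|=\Omega(M_p(P_a))$. We use Lemma~\ref{lem:extract} with strength $\tau/2$ and $K=2/\tau$.

(a) Here $M_p(P_a)\ge\tau n$, so Lemma~\ref{lem:extract} applies for every fixed order. Also $M_p(P_a)=O(|L_a|)=O(n)$. Two random centers thus have expected similarity at most
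$$
|A|^{-2}\sum_{b\in A}D_{P_a}(b)\le|A|^{-2}n^{1-p}M_p(P_a)=O(n^{-p}).
$$
With positive probability we therefore obtain a star forest.

(b) Here $M_p(P_a)\ge(\tau n)^{1+p}\to\infty$, so Lemma~\ref{lem:extract} gives star systems of every order.

(c) Suppose that $f$ excludes star systems. By Lemma~\ref{lem:extract}, there is a constant $N$ such that fewer than $N$ elements $a\in A$ have $|L_a|\ge N$. Discard them. The remaining $\Omega(n)$ elements have $M_{-1}(P_a)=O(1)$. With any choice of $y_a\in L_a$, they form an outlier system of constant strength. The Boolean statement follows from Lemma~\ref{lem:shield}.

(d) $M_0$ is the stream length, so it is sublinear. Let $p'/p>1$; we show that $M_{p'}$ is not sublinear. For $0<p\le1$, use (a) and Lemma~\ref{lem:hard}. For $p>1$, Lemma~\ref{lem:infl}(a,b) shows that $A$ is $(\tau^{p'},n)$-exposed for the exponent $p'$. For $p<0$, constant direct influence is preserved by Lemma~\ref{lem:infl}(a). If instead $\omega^{(p)}_P(a)\ge\tau$, then Lemma~\ref{lem:infl}(c) and $M_{p'}\le M_p$ give $\omega^{(p')}_P(a)\ge(\tau/2)^{2+|p'|}$.
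\end{proof}

\section{A Gap for Boolean Similarity}\label{sec:gap}

The following theorem, together with Lemma~\ref{lem:hard} and Theorem~\ref{thm:lower}, completes the proof of Theorem~\ref{thm:poly}.

\begin{theorem}\label{thm:gap}
Let $f$ be Boolean with no star forest of order $t\ge2$, and let $p>0$ be real. For some $c=c(p,t)>0$, $M_p$ can be $(1+O(n^{-c}))$-approximated in one pass and space $O(n^{1-c})$.
\end{theorem}

Throughout the section, $f$ is as in the theorem and $n$ is large in terms of $p$ and $t$.

\begin{lemma}\label{lem:boolexp}
For $p\ge1$ and $\gamma:=1/(4p^2)$, we have $\Lambda_p(n)\le n^{1-\gamma}$.
\end{lemma}
\begin{proof}
Suppose that $A$ is $(\tau,n)$-exposed with $\tau|A|\ge n^{1-\gamma}$. Then $\tau\ge n^{-\gamma}$ and $|A|\ge n^{1-\gamma}$. By Lemma~\ref{lem:infl}(b), $d_a:=D_{P_a}(a)$ satisfies $d_a\ge\tau M_p(P_a)^{1/p}\ge\tau|A|^{1/p}$. By H\"older's inequality, the mean of $D_{P_a}$ over any nonempty $S\subseteq P_a$ is at most $d_a/(\tau|S|^{1/p})$.

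Draw $t$ centers from $A$. For each center $a$, draw $t$ leaves from its $d_a$ neighbors in $P_a$. Apply the last bound to $S=A$ and to the neighborhood of $a$. Two centers, a leaf and another center, and two leaves of $a$ are adjacent with respective probabilities at most
$$
\frac{n}{\tau|A|^{1+1/p}},\qquad\frac1{\tau|A|^{1/p}},\qquad\frac1{\tau d_a^{1/p}}.
$$
The first two are at most $n^{\gamma-(1-\gamma)/p}$, and the third is at most $n^{\gamma+\gamma/p-(1-\gamma)/p^2}$. All are $o(1)$. So a star forest of order $t$ exists, a contradiction.
\end{proof}

For integer $p$, Theorem~\ref{thm:integer} now proves Theorem~\ref{thm:gap}, even with $c$ independent of $t$. For real $p$ we need an identity. Write $\nabla g(k):=g(k+1)-g(k)$.

\begin{lemma}\label{lem:identity}
Let $U$ be the linearly ordered vertex set of a finite graph. For an independent set $R\subseteq U$, let $k_R$ be the number of vertices that have an earlier neighbor in $R$. Every function $g$ on the nonnegative integers satisfies
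$$
g(|U|)=\sum_{R\subseteq U\ \mathrm{independent}}(\nabla^{|R|}g)(k_R).
$$
\end{lemma}
\begin{proof}
Newton's formula says that $g(|U|)=\sum_{W\subseteq U}(\nabla^{|W|}g)(0)$. Group the sets $W$ by the independent set $R$ that the greedy algorithm finds when it scans $W$ in order. The sets giving $R$ are the unions of $R$ with any subset of the $k_R$ vertices in the statement. They contribute $\sum_j\binom{k_R}{j}(\nabla^{|R|+j}g)(0)=(\nabla^{|R|}g)(k_R)$.
\end{proof}

For a clique, this is the telescoping sum behind the sampling estimator of~\cite{AMS99}.

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Choose $b$ large in terms of $p,t$, and then $\beta>0$ small. Put $\Delta:=\lceil n^\beta\rceil$, $B:=\Delta^b$ and $\eps:=\Delta^{-1/4}$. We store the first $\eps n$ elements, so we may assume that $M:=M_p(P)\ge\eps n$.

A sample of rate $\eps$ gives an unbiased estimate $\hD_x$ of each $D_x:=D_P(x)$. Call $x$ \emph{low} if $\hD_x\le\Delta/2$, and \emph{high} otherwise. By Chernoff bounds, with probability $1-o(1)$ every low element has $D_x\le\Delta$ and every high element has $\hD_x=(1\pm\eps)D_x$. Fix such a sample.

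\emph{High elements.} Run the filter for the property $\pi_P(a)\ge1/\Delta$. With $p':=\max\{p,1\}$, Lemmas~\ref{lem:infl}(a) and~\ref{lem:boolexp} bound its size by $\Delta^{p'/p}\Lambda_{p'}(n)\le\eps n$. Take a fresh weighting $w$ of rate $\eps$. The sum $\sum_{x\text{ high}}w_x\hD_x^{\,p}$ has variance $O(M^2/(\eps\Delta))=o(\eps^2M^2)$. So with probability $1-o(1)$ it is within $O(\eps M)$ of the contribution of the high elements.

\emph{Low elements.} Their contribution $\Sigma$ is at most $n\Delta^p$, and we clip our estimate of it to $[0,n\Delta^p]$. Hence we may assume that $M\le n\Delta^{p+1}$, and it suffices to estimate $\Sigma$ within $O(n/\Delta)$.

Call $a$ a \emph{hub} of a multiset $P'$ if $M_p(P')\le n\Delta^{p+1}$ and $a$ has $t$ pairwise nonadjacent neighbors in $P'$, each of density at most $B$. Run the filter for this property, and let $H$ be its output. We claim that $|H|\le n/B$. Suppose that $|A|\ge n/B$ and each $a\in A$ is a hub of some $P_a\supseteq A$. Then $M_p(A)\le n\Delta^{p+1}$, so half the elements of $A$ have $D_A(a)\le(2B\Delta^{p+1})^{1/p}$. Draw $t$ of these at random, each with its $t$ neighbors from the definition. Each of those neighbors is adjacent to at most $B$ elements of $A$. For small $\beta$ we get a star forest with probability $1-o(1)$, which proves the claim.

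An element outside $H$ is not a hub of $P$. It therefore has fewer than $t\Delta$ low neighbors, since otherwise a greedy choice gives $t$ pairwise nonadjacent ones.

For low $x$, let $h_x$ be the number of its neighbors in $H$. Let $U_x$ consist of its other neighbors, in order of arrival, and put $g_x(k):=(h_x+k)^p$. For each independent $R\subseteq U_x$ with $|R|<t$, let $k'_R$ count the elements of $U_x$ that are among the first $B$ later neighbors of some member of $R$. Define
$$
v_{x,R}:=(\nabla^{|R|}g_x)(k'_R).
$$
Each $x$ has at most $\Delta^t$ such terms, and $|v_{x,R}|\le2^t\Delta^p$.

Suppose that $x$ is not a hub and that all elements of $U_x$ have density at most $B$. Then $U_x$ has no independent set of size $t$, and $k'_R=k_R$. So $\sum_Rv_{x,R}=D_x^p$ by Lemma~\ref{lem:identity}. Since at most $n\Delta^{p+1}/B^p$ elements have density above $B$, the number of other low $x$ is at most $n/B+tn\Delta^{p+2}/B^p$. For large $b$ it follows that $|\sum_{x,R}v_{x,R}-\Sigma|\le n/\Delta$.

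To estimate this sum, make each element a \emph{seed} independently with probability $B^{-2}$. Store each seed and its first $B$ later neighbors, with their positions. This takes $O(n/B)$ words in expectation, and we abort at $100$ times that bound. If all elements of $R\cup\{x\}$ are seeds, we can compute $v_{x,R}$ at the end of the stream. We add it to the estimate with weight $B^{2|R\cup\{x\}|}$. The result is unbiased for $\sum_{x,R}v_{x,R}$.

Each term involves at most $t$ elements, and each element is involved in at most $(1+t\Delta)\Delta^t$ terms. The variance is therefore at most $nB^{O(t+p)}=o(n^2/\Delta^2)$ for small $\beta$. Altogether, the relative error is $O(\eps)$ and the space is $O(\eps n)$ words.
\end{proof}

\section{Examples and Limits}\label{sec:examples}

\subsection{Specific Similarity Functions}

\begin{corollary}\label{cor:examples}
The entries of Table~\ref{tab:examples} hold. Moreover, every positive semidefinite $f$ has $\Lambda_p(n)\le n^{1-\Omega(1)}$ for each nonzero $p\in(-1,2)$.
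\end{corollary}
\begin{proof}
\emph{Positive semidefinite functions.} Let $N:=|P|$ and $\pi^*:=\max_x\pi_P(x)$. For $0<|p|<1$ we have $\pi^*\le N^{|p|-1}$. For $1\le p<2$ we use $D_P(x)^2\le M_1\le N^{1-1/p}M_p^{1/p}$, as in~\cite{Zha26a}. With $M_p\ge N$, this gives $\pi^*\le N^{(p-2)/2}$. Put $c_x:=\pi_P(x)/D_P(x)$. Cauchy--Schwarz for the kernel gives
$$
\omega_P(a)^2\le\sum_{x,y}f(x,y)c_xc_y\le\sum_xD_P(x)c_x^2\le\pi^*.
$$
So every $(\tau,n)$-exposed $A$ has $\tau\le|A|^{-\Omega(1)}$.

\emph{Jaccard and cosine.} Both are positive semidefinite, so by Theorem~\ref{thm:patterns}(d) it suffices to rule out $p=-1$ and $p=2$. For cosine, identify a set with its indicator vector. The sets $a_i=\{0,i\}$, $y_i=\{i\}$ and $\ell_i=r_i=\{0\}$ form a shielded matching.

For $p=2$ we adapt the suffix used for $M_2$ in~\cite{Zha26a}. Let $A$ consist of $r^2$ disjoint sets of size $r$. To form $P_a$, add for each point $e\in a$ a group of $r$ sets, each consisting of $e$ and $r-1$ new points. All nonzero similarities between different sets lie in $[1/(2r),1/r]$. So $a$ has density at least $r/2$, and the other $2r^2-1$ elements have density at most $2$. Thus $\pi_{P_a}(a)\ge1/33$.

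\emph{Metric kernels.} By the triangle inequality, for each $\delta>0$ there is $\delta'>0$ such that $f(x,y),f(y,z)\ge\delta$ implies $f(x,z)\ge\delta'$. This excludes star systems. In an outlier system, Cauchy--Schwarz gives $\sum_{b\in A}D_{P_a}(b)\ge\delta|A|^2$. So some $z\in P_a$ has $D_A(z)\ge\delta^2|A|$, and $\Omega(|A|)$ elements of $A$ have similarity at least $\delta^2/2$ to $z$. If $b$ is one of them, then $y_b$ has similarity $\Omega(1)$ to all of them. This contradicts $D_{P_b}(y_b)\le1/\delta$ for large $|A|$.

\emph{Distance thresholds.} A unit ball in $\R^d$ contains boundedly many points at mutual distance more than one, so star systems are excluded. Theorems~\ref{thm:patterns}(b) and~\ref{thm:gap} then cover all nonzero $p>-1$. For a shielded matching, take distinct points $a_i$ on a circle of radius $1/2$ about the origin, $y_i=3a_i$, and $\ell_i=r_i=0$.

\emph{Cosine thresholds.} For orthonormal vectors $e_i,e'_j$, the centers $e_i$ and the leaves $\theta e_i+\sqrt{1-\theta^2}\,e'_j$ form a star forest.
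\end{proof}

\subsection{Logarithmic Savings Can Be the Best Possible}

The next proof uses the Fourier method developed for hidden matching problems~\cite{GKKRW07,VY11}.

\begin{theorem}\label{thm:log}
Let $f$ be cosine similarity on nonnegative vectors of unbounded dimension, and let $-1<p<0$. The one-pass space complexity of $1.1$-approximating $M_p$ is $O(n/\log^{1/4}n)$ and $\Omega(n/\log^4n)$.
\end{theorem}
\begin{proof}
The upper bound follows from Corollary~\ref{cor:examples} and Theorem~\ref{thm:upper}.

For the lower bound, let $N$ be large and $k:=\lceil4\log_2N\rceil$. Approximating OR on $\Delta$ bits within $1/3$ requires degree $\Omega(\sqrt\Delta)$~\cite{NS94}. By linear programming duality (see~\cite{BIVW16}), for some $\Delta=\Theta(k^2)$ there are distributions $\mu_0,\mu_1$ on $\{0,1\}^\Delta$ that agree on every $k$ coordinates and satisfy $\mu_1(0^\Delta)-\mu_0(0^\Delta)\ge2/3$.

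Alice holds a uniform $x\in\{0,1\}^N$. Let $h:=\lfloor N/(2\Delta)\rfloor$. Bob holds uniformly random disjoint $\Delta$-tuples $E_1,\ldots,E_h$ of coordinates and labels $z_j:=x_{E_j}\oplus b_j$. The $b_j$ are independent samples from $\mu_\sigma$, and Bob must determine $\sigma\in\{0,1\}$.

\emph{Reduction.} Take orthonormal vectors $e_0$ and $e_{i,0},e_{i,1}$ for $i\in[N]$. Choose an integer $R=O(\sqrt\Delta)$ with $(R/\sqrt{2\Delta})^p\le0.1$. Alice inserts $R$ copies of $(e_0+e_{i,x_i})/\sqrt2$ for each $i$. Bob inserts $\Delta^{-1/2}\sum_{i\in E_j}e_{i,1-z_{j,i}}$ for each $j$, where $z_{j,i}$ is the label bit of coordinate $i$.

Alice's vectors have density at least $NR/2$, so they contribute $o(h)$ in total. Bob's $j$-th vector has density $1+R|b_j|/\sqrt{2\Delta}$, where $|b_j|$ is the Hamming weight. With probability $1-o(1)$, the ratio $M_p/h$ is therefore within $o(1)$ of $[\mu_\sigma(0^\Delta),\mu_\sigma(0^\Delta)+0.1]$. A $1.1$-approximation reveals $\sigma$.

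\emph{Communication.} Fix the coins, and suppose that Alice sends $\ell$ bits, where $\ell':=\ell+2\log_2N\le N/(4\Delta)$. Switch the distributions of $b_1,\ldots,b_h$ from $\mu_0$ to $\mu_1$ one at a time. In step $j$, reveal all other tuples, their $b$'s and the bits of $x$ on them. At least $N/2$ coordinates remain, and $E_j$ is a uniform tuple among them.

Let $g$ be the density of $x$ on these coordinates, given the message, relative to the uniform distribution. Except with probability $N^{-2}$, we have $\|g\|_\infty\le2^{\ell'}$. Hypercontractivity then gives
$$
\sum_S(\ell')^{-|S|}\widehat g(S)^2\le\|g\|_{1+1/\ell'}^2\le4.
$$
Given $E_j$, the two distributions of $z_j$ have equal Fourier coefficients up to degree $k$. By Parseval's identity, their squared total variation distance is at most $\sum_{S\subseteq E_j,\,|S|>k}\widehat g(S)^2$. The mean of this sum over $E_j$ is at most
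$$
\sum_{|S|>k}(2\Delta/N)^{|S|}\,\widehat g(S)^2\le4\cdot2^{-k}\le4N^{-4}.
$$
So each step moves Bob's view by at most $3N^{-2}$ in total variation, and all $h$ steps move it by $o(1)$.

Hence a successful protocol has $\ell=\Omega(N/\Delta)$. We can take $N=\Theta(n/\log n)$, and by Lemma~\ref{lem:index} space $s$ gives $\ell=O(s\log n)$. The bound follows.
\end{proof}

\subsection{Polylogarithmic Space}

Let $\kappa(n):=\sup\{|P|^2/M_1(P):1\le|P|\le n\}$, a finite version of the maximum diversity of~\cite{LM16}. For nonnegative cosine in $\R^d$, the diversity--rank principle gives $\kappa\le d$~\cite{Zha26a}. For higher moments, the space complexity is polynomially related to $\kappa$ for every $f$, up to a factor $\log n$.

\begin{theorem}\label{thm:kappa}
Let $p>1$ be real and $\kappa:=\kappa(n)$. Then $M_p$ can be $(1+\eps)$-approximated in one pass with $O(\kappa^{2p}/\eps^2)$ words. Every one-pass $4/3$-approximation needs space $\Omega(\kappa^{(p-1)/(p+1)}/\log(2\kappa))$.
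\end{theorem}
\begin{proof}
Put $d_x:=D_P(x)/|P|\in[0,1]$. By Jensen's inequality, the mean of $d_x^p$ over $P$ is at least $\kappa^{-p}$. Keep $|P|$ and two independent reservoir samples of size $s$, with replacement. Estimate $d_x$ from the first sample, and average the $p$-th powers of these estimates over the second. The expected additive error is at most $(p+1)/\sqrt s$, so $s=O(\kappa^{2p}/\eps^2)$ suffices.

For the lower bound, assume that $\kappa$ is large and take $P$ with $|P|^2/M_1(P)\ge\kappa/2$. Half of its elements have density at most $4|P|/\kappa$. Lemma~\ref{lem:select}, with $g=f$ and $\theta=1$, gives $m:=\lceil\kappa/32\rceil$ elements whose densities among themselves are at most $2$.

Give subsets of these elements to $t:=\lceil(3\cdot2^pm)^{1/(p+1)}\rceil$ players, who insert them in turn. If the subsets are pairwise disjoint, then $M_p\le2^pm$. If they all share one element and are otherwise disjoint, then $M_p\ge t^{p+1}\ge3\cdot2^pm$. The stream has length at most $m+t\le n$. Distinguishing these cases takes $\Omega(m/t)$ bits of one-way communication in total~\cite{CKS03}. So some memory state takes $\Omega(m/t^2)$ bits to encode, and Lemma~\ref{lem:index} gives the bound.
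\end{proof}

\section{Conclusion}

For every similarity function and every nonzero exponent, a large exposed multiset is the only obstruction to one-pass sublinear space. Whenever any algorithm achieves sublinear space, so does a deterministic filter combined with uniform sampling.

Several quantitative questions remain. We have characterized polynomial savings for positive integer exponents, and for all positive exponents when $f$ is Boolean. The other cases, including the diversity index, are open, and Theorem~\ref{thm:log} shows that the exposure number alone cannot settle all of them. Our bounds also do not determine exact exponents. In particular, they do not close the gap in the dependence on the dimension for nonnegative cosine in~\cite{Zha26a}.

\appendix
\section{Math Tools}\label{app:tools}

\noindent{\bf Chernoff Bounds.\ }
Let $S$ be a sum of independent $[0,1]$-valued variables, and let $\mu=\E S$. The event $S<\mu/2$ has probability at most $e^{-\mu/8}$. For $0<\eta\le1$, the event $|S-\mu|>\eta\mu$ has probability at most $2e^{-\eta^2\mu/3}$. The event $S\ge t$ has probability at most $e^{-t/6}$ if $t\ge2\mu$, and at most $2^{-t}$ if $t\ge6\mu$.

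\para{Efron--Stein Inequality~\cite{BLM13}}
Let $Z$ be a function of independent variables, and let $Z^{(i)}$ be its value after the $i$-th variable is resampled. Then $\Var Z\le\frac12\sum_i\E(Z-Z^{(i)})^2$.

\para{Chebyshev Coefficients~\cite[Theorem 8.1]{Tre13}}
The Bernstein ellipse of parameter $r>1$ has foci $\pm1$ and major semi-axis $(r+r^{-1})/2$. If $F$ is analytic and bounded by $V$ inside it, then $F=\sum_{j\ge0}c_jT_j$ on $[-1,1]$, where the $T_j$ are the Chebyshev polynomials and $|c_j|\le2Vr^{-j}$.

\para{Hypercontractivity~\cite{OD14}}
For $g:\{0,1\}^N\to\R$ and $0\le\theta\le1$, we have $\sum_S\theta^{|S|}\widehat g(S)^2\le\|g\|_{1+\theta}^2$, with norms taken under the uniform distribution.

\end{document}
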